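\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title{Pools}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal who can renegotiate a long-term contract does better if she does not learn too much. Laffont and Tirole (1990) solve her two-period problem with two types. With a continuum, they show that full separation is suboptimal but leave the optimal contract undetermined. For quadratic effort costs, I determine it in two cases: exactly, for a family of power-law priors and an explicit range of discount factors; and to leading order, for every regular prior with a positive density, when either the discount factor or the cost of public funds is small. In both cases the pools must overlap. No partition of the types into intervals is optimal.
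\end{abstract}

\section{Introduction}

Contracts get rewritten. A ministry signs a two-year agreement with a supplier. The first year's accounts come in. The ministry now knows more about the supplier's costs, and the weak incentives that it wrote into the second year, in order to hold down the supplier's rent, look like waste. Both parties are happy to remove them. The supplier sees this coming, and so the rent is not held down after all.

The ministry's protection is ignorance. If several types of supplier behave alike in the first year, then strengthening one type's incentives means paying more to the others, and some distortion survives. But making different types behave alike is costly. Which types should be pooled with which?

\citet{LT90} pose this problem and solve it for two types. For a continuum of types, they show that full separation is feasible and that a little pooling improves on it. As far as I know, the optimal contract has remained open since, even with quadratic costs. The difficulty is that the revelation principle does not apply. The supplier may randomize, the resulting posteriors can have any shape, and each of them must withstand every possible new offer.

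The natural guess is a partition: cut the types into intervals and pool each one. I show that the principal does better with \textit{overlapping} pools, in which each type sometimes imitates the types just below it. My main tool, Proposition~\ref{prop:value}, confronts an arbitrary contract with one well-chosen offer of renegotiation. This yields a bound on welfare in which posteriors no longer appear.

Three results follow. First, if the density is nondecreasing and the virtual cost is steep enough, every partition can be strictly improved (Theorem~\ref{thm:partition}). For a regulator facing uniform types, this holds at every discount factor up to one. Second, when the discount factor or the cost of public funds is small, I find the sharp value of pooling, and contracts that achieve it, for every regular prior with a positive density (Theorem~\ref{thm:main}). These contracts take one of three local forms, selected by the slope of the virtual cost. Third, for a family of power-law priors, I find an exactly optimal contract (Theorem~\ref{thm:exact}). I do not obtain an exact solution for all priors and parameters.

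Much is known about neighboring problems. Renegotiation is well understood when there are few types;\footnote{Besides \citet{LT90}, whose efficient type may already randomize, see \citet{HT88}, \citet{D89}, \citet{M17}, and \citet{S17}. \citet{BS01} provide a revelation principle for finitely many types.} limited commitment with a continuum of types has been solved for the sale of one durable good, and studied when a communication device can garble reports;\footnote{See \citet{S06} for the former and \citet{DS21,DS22} for the latter. Like Laffont and Tirole, I allow neither such devices nor lotteries.} and partitions are the usual outcome, or the maintained restriction, in models of the ratchet effect.\footnote{\citet{LT88} construct a non-partitional equilibrium under short-term contracts, which \citet{S11} shows to be dominated by a partitional one. See also \citet{M21} and \citet{MS26}.} The observation that pooling a short interval gains more than it loses is due to \citet{LT90}. My contribution is to optimize over all the ways of pooling.

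\smallskip
\noindent\textbf{Roadmap.} \S\ref{sec:model} sets up the model and \S\ref{sec:value} derives the bound. \S\ref{sec:partition} improves on partitions, \S\ref{sec:three} identifies the three forms of pooling, and \S\ref{sec:exact} gives the exact solution. The proofs are in Appendix~\ref{app}.

\section{The Contracting Environment}\label{sec:model}

A principal buys a project from a firm in each of two periods. Both discount by $\delta\in(0,1]$. The firm privately knows its type $\theta\in[0,1]$, which has cdf $F$ and density $f$. In each period it exerts effort $e\in\mathbb R$ at private cost $e^2/2$, and the project costs $\bar e(\theta-e)$ plus a constant. Efficient effort is thus $\bar e$. The principal observes and pays the project's cost, and also pays the firm a transfer.

The principal minimizes the expected discounted sum of project costs and effort costs, plus $k\in(0,1]$ times the firm's rent $U(\theta)$. A regulator with shadow cost of public funds $\lambda$ has $k=\lambda/(1+\lambda)$. A private buyer has $k=1$.

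\begin{assumption}\label{ass}
The density $f$ is $C^1$ on $[0,1]$ and positive on $(0,1]$. The ratio $h\coloneqq F/f$ extends to a $C^1$ function on $[0,1]$ with $h'>-1$. Finally, $\bar e\ge1+h(1)$.\footnote{The shortfalls $\bar e-e$ in each contract that I construct are bounded and independent of $\bar e$. So effort is positive when $\bar e$ is large.}
\end{assumption}

I maintain this assumption throughout. Index the project's cost by $x=\theta+\bar e-e$. Up to terms that depend only on $\theta$, project and effort costs sum to $(x-\theta)^2/2$, and the firm's payoff is $\tau+\theta x$, where $\tau$ is the transfer plus $\bar ex-x^2/2$. I call $\tau+\theta x$ the firm's \textit{utility}. Let $y$ be the first-period index, $a$ the second-period index, and $d\coloneqq a-\theta$ the second-period \textit{distortion}.

An \textit{option} is a first-period pair $(y,\tau)$ together with a menu of second-period pairs. A \textit{contract} is a collection of options together with an optimal, possibly mixed, strategy for the firm, such that $U\ge0$. Every type is required to have a best option, and a best item in every menu. The principal sees the chosen option and forms a posterior. She may then add items to the second-period menu. The contract is \textit{renegotiation-proof} if, after almost every option, no addition benefits her, with the firm's ties broken in her favor. As usual, it suffices to study such contracts, because an anticipated addition can be included from the start.

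A \textit{partition contract} divides $[0,1]$ into intervals, possibly singletons, called \textit{cells}. Each cell chooses its own option.

\subsection{Preliminaries}

Let $J(\theta)\coloneqq\theta+kh(\theta)$ be the virtual cost, which is strictly increasing, and let
\[
\alpha\coloneqq k\delta,\qquad \varepsilon\coloneqq\frac{k\delta}{1+\delta},\qquad \rho\coloneqq\frac{1-\delta}{1+\delta}.
\]
With full commitment, the principal sets $y=a=J(\theta)$. With full separation, renegotiation forces $a=\theta$, and she sets $y=J(\theta)$. The \textit{gain} $W$ of a contract is twice the amount that it saves her relative to this separating contract. Let $W^*$ be the supremum of $W$ over renegotiation-proof contracts, and $W^P$ the supremum over renegotiation-proof partition contracts.

A \textit{schedule} is a bounded function $u$ on $[0,1]$ such that $u(\theta)+\delta\theta$ is nondecreasing. Write $v(\theta)\coloneqq u(\theta)-\theta$ and $w(\theta)\coloneqq u(\theta)-J(\theta)$.

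\begin{lemma}\label{lem:reduce}
Every contract has a schedule $u$ with $y+\delta d=u(\theta)$ a.s., and
\begin{equation}\label{eq:gain}
W\le\E\left[\delta(2khd-d^2)-(y-J)^2\right]=\E\left[\delta d\,\big(2v-(1+\delta)d\big)-w^2\right],
\end{equation}
with equality if $U(1)=0$. If the contract is renegotiation-proof, then almost every posterior satisfies
\begin{equation}\tag{RP}\label{eq:RP}
\E\left[d\,\zeta'(\theta)+k\zeta(\theta)\right]\ge0
\end{equation}
for every convex $\zeta\ge0$ on $[0,1]$ and every bounded selection $\zeta'$ of its subgradients.
\end{lemma}

Given $u$, then, an option with index $y$ has distortion $d(\theta)=(u(\theta)-y)/\delta$. Call a posterior \textit{tight} for $y$ if either it is a point mass at a type with $d(\theta)=0$, or it has an absolutely continuous cdf $G$ with support $[z,b]$ and
\[
d(\theta)\,G'(\theta)=kG(\theta)\qquad\text{a.e. on }[z,b].
\]
This is the distortion that the principal would choose in a one-period problem with that posterior. Laffont and Tirole call it conditionally optimal.

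\begin{lemma}\label{lem:implement}
Let $u\le J(1)$ be a schedule. Suppose that the prior is a mixture of posteriors, each tight for some $y$. Then a renegotiation-proof contract with $U(1)=0$ induces this schedule, these posteriors, and these first-period indices.
\end{lemma}

For example, if $u$ is $C^1$ with $u'>0$ on $[z,b]$, then
\begin{equation}\label{eq:G}
G_{z,b}(\theta)\coloneqq\exp\left(-\int_\theta^b\frac{\alpha\,ds}{u(s)-u(z)}\right),\qquad z<\theta\le b,
\end{equation}
is a cdf on $[z,b]$ that is tight for $y=u(z)$. When $\alpha$ is small, most of its mass is close to $z$. A thin tail of higher types carries the distortion.

\section{The Value of Doubt}\label{sec:value}

Given a schedule, define
\[
\Pi(t,b)\coloneqq k(1+\delta)\int_t^b\left[v(t)-\rho v(s)-(1+\alpha)(s-t)\right]ds.
\]
This is what the principal gains when, facing type $t$, she cannot rule out the types up to $b$.

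\begin{proposition}\label{prop:value}
\textup{(i)} Every renegotiation-proof contract satisfies
\[
W\le\E\Big[\max_{b\in[0,1]}\Pi(\theta,b)-w(\theta)^2\Big].
\]
\textup{(ii)} For any bounded $u$, under a tight posterior whose highest type is $b$,
\[
\E\left[\delta d\,\big(2v-(1+\delta)d\big)\right]=\E\left[\Pi(\theta,b)\right].
\]
\end{proposition}

Part (i) lets each type choose its own $b$, whether or not any posteriors are consistent with those choices. Part (ii) says that the same formula is exact for the contracts of Lemma~\ref{lem:implement}.

If $u=J$, then $\Pi(t,b)=2k\alpha h(t)(b-t)+O((b-t)^2)$. A little doubt therefore has first-order value. Its costs, including the cost $w^2$ of bending the schedule, are of second order.

\section{Improving on Partitions}\label{sec:partition}

Suppose that the types in $[\ell,r]$ choose only options whose posteriors are tight and end at $r$. For $\ell\le t\le r$, define
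\begin{align*}
m(\ell,t,r)&\coloneqq\frac k2\left[(1+\delta)(r-t)-(1-\delta)\frac{F(t)-F(\ell)}{f(t)}\right],\\
\Omega(\ell,t,r)&\coloneqq f(t)\left[2kh(t)m+m^2-\frac k2(1+\delta)(1+\alpha)(r-t)^2\right],
\end{align*}
and let $\Lambda(\ell,r)\coloneqq\int_\ell^r\Omega(\ell,t,r)dt$. Using Fubini's theorem and completing the square, the interval contributes
\begin{equation}\label{eq:square}
\int_\ell^r\left[\Pi(t,r)-w^2\right]f\,dt=\Lambda(\ell,r)-\int_\ell^r(w-m)^2f\,dt
\end{equation}
to the gain. The best schedule is $u=J+m$. Pooling the whole interval on one option, however, forces a different schedule. Randomization removes this constraint.

\begin{lemma}\label{lem:mix}
Suppose that, on $[\ell,r]$, $f$ is nondecreasing and $u$ is $C^1$ with $u'>\alpha$. Then the prior conditioned on $[\ell,r]$ is a mixture of the posteriors $G_{z,r}$, $z\in[\ell,r)$.
\end{lemma}

The mixing weights come from the Markov--Krein correspondence \citep{KN77,K98}. I call an interval that is split in this way a \textit{block}. A \textit{block contract} has finitely or countably many nonoverlapping blocks, with $u=J+m$ on each, and separates all other types, with $u=J$.

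\begin{theorem}\label{thm:partition}
Suppose that $f$ is nondecreasing and $J'>k(1+\delta)$ on $[0,1]$. Then every family of nonoverlapping intervals $[\ell_i,r_i]$ supports a renegotiation-proof block contract, whose gain is $\sum_i\Lambda(\ell_i,r_i)$. Every renegotiation-proof partition contract is strictly worse than some block contract.
\end{theorem}

With uniform types, the condition is just $k\delta<1$, and blocks are simple. On a block, $u'=1$ and $G_{z,r}(\theta)=((\theta-z)/(r-z))^\alpha$. Type $\theta$ picks the option $z=\ell+(\theta-\ell)X$, where $X$ has the generalized arcsine law $\mathrm{Beta}(1-\alpha,\alpha)$.

\section{Three Ways to Pool}\label{sec:three}

Blocks improve on cells, but something else might improve on blocks. Whether it does depends on
\[
\kappa(\theta)\coloneqq\frac{k}{J'(\theta)}.
\]
Define the continuous function
\[
\Gamma(\kappa)\coloneqq
\begin{cases}
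2\kappa,&\kappa\le1/2,\\
3\kappa/(2-\kappa),&1/2\le\kappa\le1,\\
3\kappa^2,&\kappa\ge1.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Fix a prior with $f(0)>0$. As $k\delta\to0$, uniformly over $k,\delta\in(0,1]$,
\[
W^*=(1+o(1))\frac{k^2\delta^2}{1+\delta}\,\E\left[h^2\Gamma(\kappa)\right]
\quad\text{and}\quad
W^P=(1+o(1))\,k^2\delta^2\,\E\left[3h^2\kappa^2\right].
\]
Moreover, $\limsup W^P/W^*<1$.
\end{theorem}

The proof constructs contracts that achieve $(1-o(1))W^*$. They take the following local forms.

\medskip
\noindent\textbf{Windows.} Where $\kappa\le1/2$, the schedule is $J$. An option that starts at type $z$ is chosen by types in a window of length about $2\varepsilon h/J'$ above $z$, with posterior \eqref{eq:G}. The windows slide continuously with $z$.

\medskip
\noindent\textbf{Blocks.} Where $1/2<\kappa<1$, the types are cut into blocks of length about $6\varepsilon h/(2J'-k)$. Pools overlap within blocks but not across them. The first-period menu consists of bands separated by gaps.

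\medskip
\noindent\textbf{Cells.} Where $\kappa\ge1$, the bands shrink to points. The contract is a partition, with cells of length about $6k\alpha h/(J')^2$.

\medskip
A regulator with $\lambda\le1$ and a monotone hazard rate ($h'\ge0$) uses windows everywhere. A private buyer uses windows where $f$ falls, blocks where $f$ and $h$ both rise, and cells where $h$ falls. With uniform types, the best partition captures, in the limit, the share $3k/(2+2k)$ of the attainable gain. This is $75\%$ for a private buyer and about $28\%$ when $\lambda=0.3$.

The three forms come from one inequality.

\begin{lemma}\label{lem:cell}
Let $I$ be a compact interval, let $Z\colon I\to\mathbb R$ be nondecreasing, and let $\hat J$ be $C^1$ with $\hat J'\ge j>0$. For all $K>0$ and $H\ge0$,
\[
K\iint_{\{t<s\}\cap I^2}\big(2H-Z(s)+Z(t)\big)^+dt\,ds-\int_I(Z-\hat J)^2\le H^2\,\Gamma(K/j)\,|I|.
\]
\end{lemma}

Say that two types are linked if the first integrand is positive for them. If two types are linked, then every type between them is linked to both. In the middle range, the proof uses this fact to count triples of types. The count is exact when being linked is transitive, that is, when the types form blocks.

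\section{Exact Optimality}\label{sec:exact}

Counting triples can also prove optimality without any limit. Consider a private buyer with the prior $F(\theta)=\theta^p$, $p\ge2$. Here $\kappa=p/(p+1)$ lies in the middle range at every type.

\begin{theorem}\label{thm:exact}
Let $k=1$ and $F(\theta)=\theta^p$, with $p\ge2$, $\delta\le1/10$, and $\delta<1/p$. Then
\[
W^*=\max_{0\le q<1}\frac{\Lambda(q,1)}{1-q^{p+2}}.
\]
Every maximizer $q$ is positive, and the block contract with blocks $[q^{i+1},q^i]$, $i=0,1,\dots$, is optimal among all renegotiation-proof contracts. No partition contract is optimal.
\end{theorem}

In this contract, the first period tells the principal which of infinitely many blocks contains the firm's type. It also gives her a random lower bound within that block, but no better upper bound.

\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:reduce}}

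The firm's total utility is $\mathcal U(\theta)=U(\theta)+(1+\delta)(\theta+\bar e)^2/2$. It is a maximum of affine functions with slopes $y+\delta a$, attained at every type, so it is convex and Lipschitz. Let $u(\theta)+\delta\theta$ be its right derivative (left derivative at $1$). Outside a countable set of types, every optimal choice has $y+\delta a=u(\theta)+\delta\theta$, which is $y+\delta d=u(\theta)$.

Integration by parts gives $\E U=U(1)-\E[hU']$. Up to a constant, the principal's loss is therefore
\[
\tfrac12\E\left[(y-J)^2+\delta(d-kh)^2\right]+kU(1).
\]
Under the separating contract this equals $\frac12\delta k^2\E h^2$. The inequality in \eqref{eq:gain} follows from $U(1)\ge0$. The two integrands in \eqref{eq:gain} are equal because $y-J=w-\delta d$ and $v=w+kh$.

Fix an option with first-period pair $(y,\tau)$, and let $V(s)\coloneqq(\mathcal U(s)-\tau-ys)/\delta$. This function is convex, with subgradient $s+d(s)$, where $d(s)=(u(s)-y)/\delta$. It is at least type $s$'s utility from the option's menu. For almost every option, almost every type under the posterior obtains exactly $V(\theta)$ and chooses $a=\theta+d(\theta)$.

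For $\eta>0$, add for each $s$ an item that gives type $s$ the index $s+d(s)+\eta\zeta'(s)$ and the utility $V(s)+\eta\zeta(s)$. Since $V+\eta\zeta$ is convex and at least $V$, each type is willing to take its own item. The principal's second-period loss changes by $\eta\E[d\,\zeta'+k\zeta]+O(\eta^2)$. This proves \eqref{eq:RP}.\qed

\subsection{Proof of Lemma \ref{lem:implement}}

Let $\mathcal U$ be the primitive of $u(\theta)+\delta\theta$ for which $U(1)=0$. Then $U'=u-\theta-(1+\delta)\bar e\le0$, so $U\ge0$. For each posterior, offer the pair $(y,0)$ and the menu that gives each type $s$ the index $s+d(s)$ and the utility $V(s)=(\mathcal U(s)-ys)/\delta$. This menu is incentive compatible because $V$ is convex with subgradient $s+d(s)$. Every option gives type $s$ total utility $\mathcal U(s)$, so the required randomization is optimal.

It remains to check renegotiation. After a point mass, effort is efficient and the rent cannot be lowered. After any other tight posterior, every Lipschitz $\varphi$ satisfies
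\begin{equation}\label{eq:parts}
\E[d\,\varphi'+k\varphi]=k\int_z^b(G\varphi)'=k\varphi(b).
\end{equation}
An enlarged menu gives a convex Lipschitz utility $\tilde V\ge V$, with index $\tilde V'$ a.e. Set $\varphi=\tilde V-V$. The principal's loss changes by
\[
\E\left[\tfrac12(d+\varphi')^2-\tfrac12d^2+k\varphi\right]\ge k\varphi(b)\ge0.
\]
So no addition benefits her.\qed

\subsection{Proof of Proposition \ref{prop:value}}

Fix an option with index $y$, and let $\varphi$ be a primitive of
\[
\varphi'(s)\coloneqq(1+\delta)d(s)-2v(s)=(1-\delta)(s+d(s))+(1+\delta)s-2y.
\]
Since $\delta(d(s)-d(t))=v(s)-v(t)+s-t$, direct substitution gives
\begin{equation}\label{eq:Pi}
\Pi(t,b)=\delta k\left\{\varphi(t)-\varphi(b)+(1+\delta)\left[d(t)(b-t)-\tfrac k2(b-t)^2\right]\right\}.
\end{equation}

For (i), define
\[
\zeta(s)\coloneqq\max_{b\in[0,1]}\left\{\varphi(s)-\varphi(b)-\tfrac k2(1+\delta)(b-s)^2\right\},
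\]
and let $\beta(s)$ be the largest maximizer. Taking $b=s$ shows that $\zeta\ge0$. Each function in the maximum is convex in $s$, because $s+d(s)$ is nondecreasing and $k,\delta\le1$. So $\zeta$ is convex, with subgradient $\zeta'(s)=\varphi'(s)+k(1+\delta)(\beta(s)-s)$. By \eqref{eq:Pi},
\[
\delta\left[d(s)\zeta'(s)+k\zeta(s)\right]=\delta\,d(s)\varphi'(s)+\Pi(s,\beta(s)).
\]
Hence \eqref{eq:RP} gives, under almost every posterior,
\[
\E\left[\delta d\,\big(2v-(1+\delta)d\big)\right]=-\delta\E[d\,\varphi']\le\E\Big[\max_b\Pi(\theta,b)\Big].
\]
The function $\Pi$ does not depend on the option. Average over options and use \eqref{eq:gain}.

For (ii), both sides vanish at a point mass. Otherwise, apply \eqref{eq:parts} to $\varphi$ and to $(b-s)^2/2$. This gives $k\E[\varphi(\theta)-\varphi(b)]=-\E[d\,\varphi']$ and $\E[(b-\theta)d-\frac k2(b-\theta)^2]=0$. Now take expectations in \eqref{eq:Pi}.\qed

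\subsection{Proof of Lemma \ref{lem:mix}}

On $[\ell,r]$ we have $f(\theta)=f(\ell)+\int_\ell^rf'(x)\mathbf 1\{x\le\theta\}dx$. So the conditioned prior is a mixture of uniform laws on intervals $[x,r]$, and it suffices to treat the uniform law on $[\ell,r]$.

I use the Nevanlinna representation and Stieltjes inversion \citep[Appendix]{KN77}. Suppose that $N$ is analytic off a compact real interval, is real on the rest of the real line, maps the upper half-plane into itself, and satisfies $N(\xi)=1-c/\xi+O(\xi^{-2})$ at infinity. Then $N(\xi)=1+\int\nu(dy)/(y-\xi)$ for a positive measure $\nu$ of mass $c$ on that interval. As $\eta\downarrow0$, the measures $\pi^{-1}\operatorname{Im}N(y+i\eta)dy$ converge weakly to $\nu$, and $\eta\operatorname{Im}N(y+i\eta)\to\nu(\{y\})$.

For $s\in(\ell,r]$, let
\[
N_s(\xi)\coloneqq\exp\int_\ell^s\frac{\alpha\,dt}{u(t)-\xi}.
\]
Substitute $y=u(t)$. Since $\alpha/u'<1$, the exponent has imaginary part in $(0,\pi)$ on the upper half-plane. So $N_s$ is represented by a measure $\nu_s$ on $[u(\ell),u(s)]$ of mass $\alpha(s-\ell)$. There is no atom at $u(s)$, because $|N_s(u(s)+i\eta)|\le1$.

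The ratio $N_s/N_r=\exp(-\int_s^r\alpha\,dt/(u(t)-\xi))$ is analytic near $(-\infty,u(s))$ and real on it. At $\xi=u(z)$ it equals $G_{z,r}(s)$. By inversion, $\nu_s(dy)=G_{u^{-1}(y),r}(s)\,\nu_r(dy)$ on $y<u(s)$. Since $G_{z,r}(s)=0$ for $z\ge s$,
\[
\int G_{u^{-1}(y),r}(s)\,\nu_r(dy)=\alpha(s-\ell)\qquad\text{for all }s\in(\ell,r].
\]
Dividing by $\alpha(r-\ell)$ gives the mixture.\qed

\subsection{Proof of Theorem \ref{thm:partition}}

Since $f'\ge0$, the function $(F(t)-F(\ell))/f(t)$ has slope at most one. So $u=J+m$ satisfies $u'\ge J'-k>\alpha$ on $[\ell,r]$. Also, $u(\ell)\ge J(\ell)$ and $u(r)\le J(r)$. The schedule of a block contract is therefore nondecreasing on $[0,1]$ and at most $J(1)$. The first claim follows from Lemmas \ref{lem:implement} and \ref{lem:mix}, Proposition~\ref{prop:value}(ii), and \eqref{eq:square}.

Now take a renegotiation-proof partition contract. At a singleton cell $\{t\}$, apply \eqref{eq:RP} to $\zeta(s)=(t-s)^+$ with $\zeta'(t)=-1$. This gives $d\le0$, so singletons contribute at most zero to \eqref{eq:gain}.

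On a nondegenerate cell $[\ell,r]$ with index $y$, let $d^*=k(F-F(\ell))/f$. Let $\zeta(s)=\int_s^rF(\ell)/f(t)\,dt$, extended affinely to the left and by zero to the right. This function is convex and nonnegative, and $k\zeta'=d^*-kh$ on the cell. Subtracting \eqref{eq:parts} for $d^*$ from \eqref{eq:RP} gives $\E[(d-d^*)(d^*-kh)]\ge0$. Hence $\E(d-kh)^2\ge\E(d^*-kh)^2$.

The cell thus contributes no more than it would with distortion $d^*$. By Proposition~\ref{prop:value}(ii), that contribution is \eqref{eq:square} with $u=y+\delta d^*$. This $u$ has slope at most $\alpha$, so it differs from $J+m$, and the contribution is strictly below $\Lambda(\ell,r)$. Turning all nondegenerate cells into blocks is a strict improvement. If there are none, use one short block at the top, for which $\Lambda(1-L,1)=k\alpha L^2+O(L^3)>0$.\qed

\subsection{Proof of Lemma \ref{lem:cell}}

Let $R\coloneqq\{(t,s)\in I^2:t<s,\ Z(s)-Z(t)<2H\}$. Let $A(x)$ be the length of $\{t:(t,x)\in R\}$ and $B(x)$ the length of $\{s:(x,s)\in R\}$. Both sets are intervals adjacent to $x$. With $S=A+B$ and $D=A-B$,
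\[
|R|=\frac12\int S,\qquad\iint_R(s-t)=\frac12\int A^2=\frac12\int B^2=\frac18\int(S^2+D^2).
\]
Write $\omega=Z-\hat J$, so that $\iint_R(\omega(s)-\omega(t))=\int\omega D$. The left side of the lemma is at most
\begin{multline*}
K\iint_R\big(2H-j(s-t)\big)-\int(K\omega D+\omega^2)\\
\le K\int\left[HS-\frac j8S^2+\frac{2K-j}8D^2\right].
\end{multline*}
If $K\le j/2$, drop the last term and maximize over $S$. The result is $2KH^2|I|/j$.

Suppose that $j/2\le K\le j$. If $t<x<s$ and $(t,s)\in R$, then $(t,x)$ and $(x,s)$ are in $R$. Comparing the volumes of these two sets of triples gives
\[
\iint_R(s-t)\le\int AB=\frac14\int(S^2-D^2).
\]
Thus $\int D^2\le\frac13\int S^2$, and the bound is at most
\[
K\int\left[HS-\frac{2j-K}{12}S^2\right]\le\frac{3KH^2}{2j-K}|I|.
\]

If $K>j$, use $K(2H-x)^+\le j(2HK/j-x)^+$ for $x\ge0$, and apply the previous case with $(j,HK/j)$ in place of $(K,H)$. The result is $3(HK/j)^2|I|$.\qed

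\subsection{Proof of Theorem \ref{thm:main}}

Let $j_0\coloneqq\min\{1,\min(1+h')\}>0$, so that $J'\ge j_0$. Constants $C$ depend only on the prior. Divide $[0,1]$ into $N\ge3$ equal intervals. On such an interval $I$, let $f^\pm$, $h^\pm$, and $j^\pm$ be the largest and smallest values of $f$, $h$, and $J'$. I first send $\alpha\to0$ and then $N\to\infty$, so $O(\cdot)$ terms may depend on $N$.

The function $\Gamma(\kappa)/\kappa$ extends to a positive continuous function on $[0,\infty)$, and $\kappa\le1/j_0$. Hence $\E[h^2\Gamma(\kappa)]$ is of exact order $k$, and the Riemann sums for it below, divided by $k$, converge uniformly in $k$.

\medskip
\noindent\textit{Step 1: an upper bound on $W^*$.} Take a renegotiation-proof contract. Let $Z(s)=s+\rho v(s)$ and $\hat J(s)=s+\rho kh(s)$. Then $Z(s)=\rho(u(s)+\delta s)+\delta s$ is nondecreasing, $\hat J'=J'-2\varepsilon h'\ge j_0$, and $\omega\coloneqq Z-\hat J=\rho w$. Rearranging $\Pi$ gives
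\begin{multline*}
\Pi(t,b)=k(1+\delta)\int_t^b\left[2\varepsilon h(t)-Z(s)+Z(t)\right]ds\\
+2\alpha w(t)(b-t)-\tfrac12k(1+\delta)\alpha(b-t)^2.
\end{multline*}
The second line is at most $(1-\rho)w(t)^2$. The integral is nonpositive when $b<t$. Since $\rho w^2\ge(1+\delta)\omega^2$, Proposition~\ref{prop:value}(i) yields
\[
\frac W{1+\delta}\le k\iint_{t<s}f(t)\big(2\varepsilon h(t)-Z(s)+Z(t)\big)^+dt\,ds-\E\omega^2.
\]

Consider the pairs $(t,s)$ that straddle a grid point $x$. The integrand vanishes unless both types lie in the interval $\{s:|Z(s)-Z(x)|<2\varepsilon\max h\}$. If its length is $L$, these pairs contribute at most $Ck\varepsilon L^2$. Integrating $(\hat J-Z(x))^2$ over this interval shows that $j_0^2L^3/12\le2\int\omega^2+C\varepsilon^2L$. Therefore $L^3\le C(\E\omega^2+\varepsilon^3)$. Moreover, $\varepsilon L^2\le\sigma L^3+\varepsilon^3/\sigma^2$ for every $\sigma>0$. For $\sigma$ small enough, depending on $N$, all straddling pairs together contribute at most $\E\omega^2/N+O(k\varepsilon^3)$.

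Apply Lemma~\ref{lem:cell} to the remaining pairs in each $I$, with $H=\varepsilon h^+$ and $K_I=kf^+/((1-1/N)f^-)$. Then
\[
\frac W{1+\delta}\le\varepsilon^2\sum_If^-(h^+)^2\,\Gamma\!\left(\frac{K_I}{\min_I\hat J'}\right)|I|+O(k\varepsilon^3).
\]
This bound does not depend on the contract. Since $(1+\delta)\varepsilon^2=k^2\delta^2/(1+\delta)$, taking limits gives the required upper bound.

\medskip
\noindent\textit{Step 2: a lower bound on $W^*$.} On the first interval, separate all types. On each other interval $I$, set $H=\varepsilon h^->0$ and use one of three constructions. In each, $u$ is nondecreasing and maps $I$ into $J(I)$, so the pieces form a schedule. Any mass not assigned to a pool reveals its type by choosing $y=u(\theta)$. Lemma~\ref{lem:implement} then applies.

\textit{Windows.} Suppose that $k/j^-\le1/2$, and set $u=J$. Define $b(z)$ by $J(b(z))=J(z)+2H$, for those $z\in I$ for which there is a solution in $I$. These $z$ fill a length $|I|-O(\varepsilon)$. Give the posterior $G_{z,b(z)}$ the weight $c\,dz$, where $c=f^-j^-/j^+$. With $x=(J(\theta)-J(z))/(2H)$, formula \eqref{eq:G} gives
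\[
x^{\alpha/j^-}\le G_{z,b(z)}(\theta)\le x^{\alpha/j^+},\qquad G'_{z,b(z)}(\theta)=\frac{\alpha\,G_{z,b(z)}(\theta)}{2Hx}.
\]
The total density used at $\theta$ is at most $(c/j^-)\int_0^1\alpha x^{\alpha/j^+-1}dx=f^-$, so the construction is feasible. Here $w=0$, and the integrand in \eqref{eq:gain} is $(1+\delta)(2\varepsilon h-2Hx)\,d$. By tightness, the contribution of $I$ is at least
\[
(1+\delta)\,kc\,\big(|I|-O(\varepsilon)\big)\frac{4H^2}{j^+}\int_0^1x^{\alpha/j^-}(1-x)dx
=(1-o(1))(1+\delta)\,cH^2\,\frac{2k}{j^+}\,|I|.
\]

\textit{Blocks.} Suppose that $1/2<k/j^-<1-1/N$. Then $k\ge j_0/2$, so $\delta=O(\varepsilon)$. Cut $I$ into intervals $[\ell,r]$ of length $L=6H/(2j^+-k)$, and separate the leftover piece with $u=J$. On $[\ell,r]$, set $u(\theta)=J(\theta)+k((\ell+r)/2-\theta)$. For small $\alpha$ we have $u'\ge j_0/N>\alpha$. Split the constant density $f^-$ as in Lemma~\ref{lem:mix}. Since
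\[
\Pi(t,r)=k\int_t^r\left[2\varepsilon h(s)-u(s)+u(t)\right]ds+O(\varepsilon^3),
\]
Proposition~\ref{prop:value}(ii) shows that the contribution per unit length is at least
\begin{multline*}
f^-k\left[HL-\frac{(j^+-k)L^2}6\right]-\frac{f^+k^2L^2}{12}-O(\varepsilon^3)\\
=f^-H^2\frac{3k}{2j^+-k}-\frac{(f^+-f^-)k^2L^2}{12}-O(\varepsilon^3).
\end{multline*}

\textit{Cells.} Suppose that $k/j^-\ge1-1/N$. Again $\delta=O(\varepsilon)$. Cut $I$ into cells $[\ell,r]$ of length $L=6k\alpha h^-/(j^+)^2$, and separate the leftover piece. On each cell set $y=J((\ell+r)/2)$ and $d=k(F-F(\ell))/f$. For small $\alpha$, $u=y+\delta d$ is increasing, and it stays in $[J(\ell),J(r)]$ because $\delta d=O(\alpha L)$. By \eqref{eq:gain}, the contribution per unit mass is at least
\[
k\alpha h^-L-\frac{(j^+L)^2}{12}-O(L^3)=(1-o(1))\,3\alpha^2(h^-)^2(k/j^+)^2.
\]

Summing over $I$ and taking limits gives the lower bound, by the continuity of $\Gamma$.

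\medskip
\noindent\textit{Step 3: partitions.} The estimate for cells requires only that $\alpha$ be small. Using cells on every interval but the first gives the lower bound on $W^P$.

Conversely, take a renegotiation-proof partition contract, and a cell $[\ell,r]$ of length $L\ge0$. Conditional on the cell, \eqref{eq:RP} with $\zeta(s)=(r-s)^+$ gives $\E d\le k\E[r-\theta]$. Also, $2khd-d^2\le2kh(r)d+k^2(h-h(r))^2$. The contribution per unit mass is therefore at most
\[
2k\alpha h(r)\E[r-\theta]+Ck\alpha L^2-\operatorname{Var}(J).
\]
The variance is at least $L^2/C$. For small $\alpha$, the expression can thus be positive only if $L=O(k\alpha)$. In that case it is at most
\[
(1+o(1))k\alpha h(r)L-(1-o(1))\frac{J'(r)^2L^2}{12}\le(3+o(1))\alpha^2h(r)^2\kappa(r)^2,
\]
uniformly over cells. Averaging gives the upper bound on $W^P$.

\medskip
\noindent\textit{Step 4: the comparison.} We have $3\kappa^2\le\Gamma(\kappa)$ everywhere, and $3\kappa^2\le\frac89\Gamma(\kappa)$ when $\kappa\le2/3$. Since $h'(0)=1$, the latter holds on a neighborhood of zero that does not depend on $k$. This neighborhood carries a share of $\E[h^2\Gamma(\kappa)]$ that is bounded away from zero. Finally, $\delta\kappa^2=O(\alpha)\Gamma(\kappa)$, so the factor $1+\delta$ does not affect the limit. Hence $\limsup W^P/W^*<1$.\qed

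\subsection{Proof of Theorem \ref{thm:exact}}

\noindent\textit{Step 1: the candidate.} Here $h(\theta)=\theta/p$ and $J'=1+1/p>1+\delta$. So Theorem~\ref{thm:partition} applies, and no partition contract is optimal. Put
\[
c_1\coloneqq1+\delta+\frac{1-\delta}p,\qquad c_2\coloneqq\frac{(1-\delta)^2}2,
\]
and note that $c_1-c_2>2\delta$. Expanding $\Omega$ and using Fubini's theorem gives
\begin{equation}\label{eq:pairs}
\Lambda(\ell,r)=\iint_{\ell<t<s<r}\left[2\delta F(t)-n(t,s)\right]dt\,ds,
\end{equation}
where
\[
n(t,s)\coloneqq f(t)\left[c_1(s-t)-c_2\frac{F(s)-F(t)}{f(s)}\right].
\]
The ratio $(F(s)-F(t))/f(s)=(s-t^ps^{1-p})/p$ is concave in $s$ and lies in $[0,s-t]$. So $n(t,\cdot)$ is convex, and
\begin{equation}\label{eq:n}
(c_1-c_2)f(t)(s-t)\le n(t,s)\le c_1f(t)(s-t).
\end{equation}

By \eqref{eq:pairs} and \eqref{eq:n}, $\Lambda(q,1)/(1-q^{p+2})$ is negative at $q=0$, positive near $1$, and tends to zero as $q\to1$. It therefore has a maximum $M>0$, attained only in $(0,1)$. Since $\Lambda$ is homogeneous of degree $p+2$, the stated block contract has gain $M$. It remains to show that $W\le M$ for every renegotiation-proof contract.

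\medskip
\noindent\textit{Step 2: eliminating the schedule.} Take such a contract, and let $Y(s)=u(s)+\delta s$, which is nondecreasing. Since $k=1$,
\[
\Pi(t,b)=(1+\delta)\int_t^b\left[Y(t)-\rho Y(s)-2\delta s\right]ds.
\]
The integrand is strictly decreasing in $s$ and nondecreasing in $t$. So $\Pi(t,\cdot)$ has a unique maximizer $b(t)$, and $b(\cdot)$ is nondecreasing.

Monotonicity of $Y$ also gives $\Pi(t,b)\le2\delta v(t)(b-t)-\delta(1+\delta)(b-t)^2$. For $b\le t$, this is nonpositive if $v(t)\ge0$, and at most $v(t)^2\le w(t)^2$ otherwise. Types with $b(t)\le t$ therefore contribute at most zero to the bound in Proposition~\ref{prop:value}(i).

Let $r(t)=\max\{b(t),t\}$ and $R=\{(t,s):t<s<r(t)\}$. Since $r(\cdot)$ is nondecreasing,
\begin{equation}\label{eq:triple}
x<t<z\ \text{ and }\ (x,z)\in R\quad\Longrightarrow\quad(x,t)\in R\ \text{ and }\ (t,z)\in R.
\end{equation}
The set $\{x:(x,t)\in R\}$ is an interval with endpoints $\ell(t)$ and $t$, where $\ell(t)=t$ if it is empty. If $r(t)=t$, then $\ell(t)=t$ and $\Omega(\ell(t),t,r(t))=0$. On $\{t:r(t)>t\}$, use Fubini's theorem and complete the square, exactly as in \eqref{eq:square}. This gives
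\begin{equation}\label{eq:relax}
W\le\int_0^1\Omega(\ell(t),t,r(t))\,dt.
\end{equation}

\medskip
\noindent\textit{Step 3: counting triples.} Let $T(t)=Mt^{p+2}$, and define
\[
\Phi(\ell,r)\coloneqq\frac{\Lambda(\ell,r)-T(r)+T(\ell)}{r-\ell},\qquad
\Delta(\ell,t,r)\coloneqq\Phi(\ell,r)+T'(t)-\Omega(\ell,t,r),
\]
with $\Phi(t,t)=-T'(t)$. By homogeneity and the definition of $M$, we have $\Phi\le0$. In view of \eqref{eq:relax}, it suffices to show that $\int_0^1\Delta(\ell(t),t,r(t))dt\ge0$.

By construction, $\Delta(t,t,t)=0$ and $\int_\ell^r\Delta(\ell,t,r)dt=0$. The function $\Delta$ is continuous. By \eqref{eq:pairs} and \eqref{eq:n}, its derivatives $\Delta_\ell$, $\Delta_r$, and $\Delta_{\ell r}$ are continuous and bounded where $\ell<r$; the last is written out in Step 4. Moreover,
\[
\mu(\ell,r)\coloneqq-\Delta_{\ell r}=\tfrac12(1-\delta^2)f(\ell)-\Phi_{\ell r}(\ell,r)
\]
does not depend on $t$. With $P(x,t)=-\Delta_\ell(x,t,t)$ and $Q(t,z)=\Delta_r(t,t,z)$,
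\[
\Delta(\ell,t,r)=\int_\ell^tP(x,t)dx+\int_t^rQ(t,z)dz+\int_\ell^t\!\int_t^r\mu(x,z)\,dz\,dx.
\]
Integrating over $t\in[\ell,r]$ shows that $P(x,z)+Q(x,z)+(z-x)\mu(x,z)$ integrates to zero over every triangle $\{\ell<x<z<r\}$. It therefore vanishes. Consequently,
\[
\int_0^1\Delta(\ell(t),t,r(t))dt=\iiint_{x<t<z}\mu(x,z)\left[\mathbf 1_R(x,t)\mathbf 1_R(t,z)-\mathbf 1_R(x,z)\right].
\]
The bracket is nonnegative by \eqref{eq:triple}. So it is enough to prove that $\mu\ge0$.

\medskip
\noindent\textit{Step 4: the sign of $\mu$.} Let $L=r-\ell$, and define two averages of the density:
\[
\bar f\coloneqq\frac1L\int_\ell^rf(t)dt,\qquad\tilde f\coloneqq\frac6{L^3}\int_\ell^r(t-\ell)(r-t)f(t)dt.
\]
Differentiate $\Phi$ using \eqref{eq:pairs}, and integrate the terms in $F$ by parts:
\begin{align*}
-\Phi_{\ell r}={}&\int_0^1\sigma(1-\sigma)T'''(\ell+\sigma L)d\sigma-\frac{\delta\tilde f}3-\frac{n(\ell,r)}L+\frac1{L^2}\int_\ell^rn(\ell,s)ds\\
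&+\frac1{L^2}\int_\ell^rn(t,r)dt-\frac2{L^3}\iint_{\ell<t<s<r}n(t,s)\,dt\,ds.
\end{align*}
The first term is nonnegative. The third equals $-f(\ell)(c_1-c_2\bar f/f(r))$. By \eqref{eq:n}, the fourth is at least $(c_1-c_2)f(\ell)/2$. Convexity gives $2\int_t^rn(t,s)ds\le(r-t)n(t,r)$, so the second line is at least
\[
\frac1{L^3}\int_\ell^r(t-\ell)n(t,r)dt\ge\frac{(c_1-c_2)\tilde f}6.
\]
Altogether,
\[
\mu\ge\frac{1-\delta^2-c_1-c_2}2f(\ell)+c_2\frac{f(\ell)\bar f}{f(r)}+\frac{c_1-c_2-2\delta}6\tilde f.
\]

Since $t(\ell+r-t)\ge\ell r$ on $[\ell,r]$, we have $f(t)f(\ell+r-t)\ge f(\ell)f(r)$. Both averages have symmetric weights, so each is at least $\sqrt{f(\ell)f(r)}$. The inequality of arithmetic and geometric means now gives
\[
\mu\ge f(\ell)\left[\frac{1-\delta^2-c_1-c_2}2+\sqrt{\tfrac23c_2(c_1-c_2-2\delta)}\right].
\]
The bracket is concave in $c_1$, and $c_1\in[1+\delta,(3+\delta)/2]$ because $p\ge2$. It suffices to check the two endpoints. As $\delta\le1/10$, we have $c_2\ge0.405$.

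At $c_1=1+\delta$, the first term is $-\frac14-\frac34\delta^2\ge-0.2575$. Also $c_1-c_2-2\delta=(1-\delta^2)/2\ge0.495$, so the square root exceeds $0.36$.

At $c_1=(3+\delta)/2$, the first term is $-\frac12+\frac14\delta-\frac34\delta^2\ge-\frac12$. Also $c_1-c_2-2\delta=1-(\delta+\delta^2)/2\ge0.945$, so the square root is at least $\sqrt{0.255}>\frac12$.

Thus $\mu\ge0$, and $W\le M$.\qed

\end{document}
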